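\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\eps}{\varepsilon}
\newcommand{\Oish}{\widetilde{O}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\poly}{poly}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

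\title{The Query Complexity of Testing Core Membership\\ in Public Goods Economies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper asks how much one must learn about an $n$-agent public goods economy to test, with accuracy $\eps$, whether an outcome is in the core. For concave utilities, Bodwin (ICALP 2017) characterized the core by a path connectedness condition and derived a test that solves $O(n)$ convex programs. With black-box solvers, that test uses $\Oish(n^3)$ evaluations of the utility function, plus a term polynomial in $1/\eps$ and a condition number.

We first show that the characterization holds without concavity. For concave economies, we then give a deterministic test that uses $O(n^2\log(n/\eps))$ evaluations, with no derivatives and no condition number. This is optimal up to the logarithm: for $\eps\le 1/(200n^3)$, every deterministic test needs $\Omega(n^2)$ queries, even if they also return derivatives. Randomized tests need $\Omega(n^{3/2})$. Our derivative-free test is not computationally efficient between queries. When derivatives are available, we attain the same query bound in polynomial time.
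\end{abstract}

\section{Introduction}

\subsection{Background on Public Goods Economics}

The theory of public goods, going back to Samuelson \cite{Samuelson}, concerns effort whose benefits are shared by everyone. In the model of Elliott and Golub \cite{EG}, each of $n$ agents chooses a level of effort, and each gains when any other agent works more. An agreement is at risk if some coalition could make all of its members better off while everybody else stops working. Such an alternative is a \emph{deviation}, and the outcomes with no deviation form the \emph{core}. Lindahl equilibria belong to the core \cite{Foley,EG}, but the core generally contains other outcomes too.

\subsection{Algorithmic Properties of Public Goods Economies}

The core is defined by one condition per coalition, and testing membership is intractable in many cooperative games \cite{DP,FKFH}. Bodwin \cite{Bodwin} showed that public goods economies with concave utilities are an exception. His algorithm has $n$ rounds. Each round solves two convex programs, and either finds a deviation or discards an agent who cannot contribute to one.

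In his model the utility function $\bu$ is a black box, so the basic measure of cost is the number of queries to it. Protasov's method \cite{Protasov} solves a convex program to accuracy $\eps$ with $O(n^2\log n\log(1/\eps))$ evaluations, which gives $\Oish(n^3)$ in total.\footnote{The notation $\Oish$ hides factors polylogarithmic in $n$ and the accuracy parameters.} A better general-purpose solver would not help much, since minimizing a convex function from its values requires $\Omega(n^2/\log n)$ evaluations at inverse-polynomial accuracy \cite{Kerger,ZZQL}.

Approximate solutions also disrupt the choice of the discarded agent. The repair in \cite[Appendix B]{Bodwin} takes up to $O(n\kappa/\eps)$ further steps per round, where $\kappa$ bounds the derivatives of $\bu$.

\subsection{Our Results}

Our first result removes concavity from the structural theorem of \cite{Bodwin}. Let $\bD_\ba$ be the set of outcomes at which nobody is better off than at $\ba$.

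\begin{theorem}\label{thm:structure}
In every public goods economy, concave or not, an outcome $\ba$ is in the core if and only if $\ba$ is weakly Pareto efficient, $\ba$ is individually rational, and $\bD_\ba$ is path connected.
\end{theorem}

Our main results concern \emph{$\eps$-core testing} in concave economies with actions and utilities in $[0,1]$. A test must accept core outcomes, and must reject if some deviation improves every member of its coalition by more than $\eps$. A \emph{value query} returns the utility vector $\bu(\bx)$. A \emph{first-order query} also returns a supergradient of each agent's utility.

\begin{theorem}\label{thm:upper}
For $0<\eps\le 1/2$, there is a deterministic algorithm for $\eps$-core testing that makes $O(n^2\log(n/\eps))$ value queries.

With first-order queries, the same bound is attained by an algorithm whose remaining work consists of $\poly(n,\log(1/\eps))$ arithmetic operations and at most $n$ explicit linear programs of that size.
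\end{theorem}

\begin{theorem}\label{thm:lower}
Let $n\ge 8$ and $0<\eps\le 1/(200n^3)$. Every deterministic algorithm for $\eps$-core testing needs $\Omega(n^2)$ first-order queries. Every randomized algorithm with error probability at most $1/3$ needs $\Omega(n^{3/2})$ first-order queries.
\end{theorem}

For inverse-polynomial $\eps$ in this range, the deterministic query complexity is therefore $n^2$ up to a factor $O(\log n)$, with or without derivatives. We also show that any one coalition can be tested with $O(n\log(n/\eps))$ value queries. Deterministically, the core thus costs $\Omega(n/\log n)$ times as much as a single coalition, and in this sense the $n$ rounds of Bodwin's algorithm are nearly unavoidable.

The idea behind Theorem \ref{thm:upper} is to search for a deviation and for a proof that none exists at the same time. For a fixed coalition, such a proof can be taken to be a straight line. A candidate deviation predicts that certain agents will be satisfied at certain outcomes, and a candidate line predicts that certain agents will not be. We find two queries at which these predictions conflict so often that, whatever the answers, a constant fraction of one family is refuted.

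\subsection{Comparison with Prior Work}

The closest work is \cite{Bodwin}, and we know of no later improvement on its bounds. We take from it the model, the approximate testing problem, the scheme of discarding one agent per round, and the argument for the backwards implication of Theorem \ref{thm:structure}. Its forwards implication uses directional derivatives of concave functions and Sperner's lemma. Ours takes a limit of staircase paths. Related paths for monotone operators occur in small-gain theory \cite{DRW}.

The connection between Pareto efficiency and Perron--Frobenius theory in this model is due to Elliott and Golub \cite{EG}. Our line certificate (Lemma \ref{lem:line}) is a nonsmooth, box-constrained version of that connection, and is close to Bodwin's description of the Pareto frontier by upward and downward directions.

Choosing a balanced query by Brouwer's theorem, and then discarding pyramids of candidates, is an idea of Chen, Li and Yannakakis \cite{CLY}, who used it for $\ell_\infty$-contractions; see also \cite{HLSW}. Our utilities come with no norm in which a contraction property is guaranteed. We compensate by choosing the shape of the pyramids anew for each query, and by balancing them against a second family of candidates. Nearly tight lower bounds for $\ell_\infty$-nonexpansive maps appear in \cite{DGM}. Those maps are not concave, and Theorem \ref{thm:lower} uses a different construction.

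\section{The Model and Basic Definitions}

\subsection{Notation Conventions}

The relations $\ge$ and $>$ between vectors are meant in every coordinate. We write $\bx\vee\by$ for the coordinatewise maximum, $\supp(\bx)$ for $\{i:x_i\neq0\}$, $\be_j$ for a standard basis vector, and $t_+$ for $\max\{t,0\}$. A \emph{supergradient} of $\varphi$ at $\bx$ is a vector $\bg$ with $\varphi(\by)\le\varphi(\bx)+\bg\cdot(\by-\bx)$ throughout the domain. A concave function has one at every interior point.

\subsection{Economic Model}

The agents are $N=\{1,\dots,n\}$, and a \emph{coalition} is a nonempty subset of $N$. An \emph{outcome} is a vector of actions in $[0,1]^N$. A \emph{public goods economy} is given by a continuous utility function $\bu:[0,1]^N\to[0,1]^N$ with \emph{positive externalities}:
\[
\bx\ge\by,\quad \bx\ne\by,\quad x_i=y_i\qquad\Longrightarrow\qquad u_i(\bx)>u_i(\by).
\]
The economy is \emph{concave} if every $u_i$ is concave. The outcome under test is always $\ba$, and we write
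\[
\bff(\bx):=\bu(\bx)-\bu(\ba),\qquad \bD_\ba:=\{\bx:\bff(\bx)\le\zero\}.
\]

\subsection{Game Theory Definitions}

\begin{definition}[Deviations and the Core]
An outcome $\bx$ is an \emph{$\eps$-deviation} for a coalition $C$ if $\supp(\bx)\subseteq C$ and $f_i(\bx)>\eps$ for all $i\in C$. A \emph{deviation} is a $0$-deviation. The outcome $\ba$ is in the \emph{core} if there is no deviation. It is \emph{individually rational} if there is none for a singleton, and \emph{weakly Pareto efficient} if there is none for $N$.\footnote{The theorem in \cite{Bodwin} is stated with ordinary Pareto efficiency. The two notions agree when actions range over $[0,\infty)$, where our proof of Theorem \ref{thm:structure} applies unchanged. On the cube the weak notion is needed: if $\bu(\bx)=(x_2,x_1)$, then $(1,0)$ is in the core, although $(1,1)$ is a Pareto improvement on it.}
\end{definition}

\begin{definition}[$\eps$-Core Testing]
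The input is $\ba$, $\eps$, and query access to a concave economy. The algorithm must accept if $\ba$ is in the core and reject if there is an $\eps$-deviation. Otherwise either answer is allowed.

A value query at $\bx$ returns $\bu(\bx)$. A first-order query also returns, for each $i$, a supergradient of $u_i$ as a function of the actions in $\supp(\bx)$, whenever one exists. The oracle chooses which supergradient to return.
\end{definition}

\section{A Topological Characterization of the Core without Concavity}

We prove the two implications of Theorem \ref{thm:structure}, and then explain what concavity adds.

\subsection{Backwards Implication of Theorem \ref{thm:structure}}

Let $\ba$ be weakly Pareto efficient and individually rational, and suppose that $\bx$ is a deviation. We show that $\bD_\ba$ is disconnected. Individual rationality gives $\zero\in\bD_\ba$, so $\bx\ne\zero$.

First, $\bx\le\ba$. Otherwise consider $\by=\bx\vee\ba\neq\ba$. An agent with $x_i>a_i$ belongs to the deviating coalition, so $f_i(\by)\ge f_i(\bx)>0$. Every other agent has $y_i=a_i$, so $f_i(\by)>0$ by positive externalities. This contradicts weak Pareto efficiency.

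Now let $K=\{\bp\in\bD_\ba:\bp\ge\bx\}$, which is closed. If $\bp\in K$ and $i\in\supp(\bx)$, then $p_i>x_i$, because $p_i=x_i$ would give $f_i(\bp)\ge f_i(\bx)>0$. Hence $K$ is also open in $\bD_\ba$. It contains $\ba$ but not $\zero$. \qed

\subsection{Forwards Implication of Theorem \ref{thm:structure}}

Let $\ba$ be in the core. Weak Pareto efficiency and individual rationality hold by definition. It remains to join each nonzero $\bx\in\bD_\ba$ to $\zero$ inside $\bD_\ba$.

Fix a positive integer $m$. Let $\omega_m$ be the largest change in any $f_i$ between two points of the box $[\zero,\bx]$ at $\ell_\infty$-distance at most $\|\bx\|_\infty/m$. By uniform continuity, $\omega_m\to0$.

Start at $\bp=\bx$. As long as $\bp\neq\zero$, the point $\bp$ is not a deviation for $\supp(\bp)$, so some $i\in\supp(\bp)$ has $f_i(\bp)\le0$. Lower $p_i$ continuously by $x_i/m$. During this move $f_i$ stays at most $\omega_m$, and no other $f_j$ increases. After finitely many moves we reach $\zero$, along a path of $\ell_1$-length $\|\bx\|_1$ on which $\bff\le\omega_m\one$.

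Parametrized by $\ell_1$-arc length, these paths are $1$-Lipschitz on a common interval. By the Arzel\`a--Ascoli theorem, a subsequence converges uniformly as $m\to\infty$. The limit is a path from $\bx$ to $\zero$ on which $\bff\le\zero$. \qed

\subsection{Line Certificates in Concave Economies}

Under concavity, the failure of a fixed coalition has a short certificate: one line names a dissatisfied agent at every outcome.

\begin{lemma}\label{lem:line}
Let $Q\subset\rr^A$ be a closed box and let $\emptyset\ne B\subseteq A$. For each $i\in B$, let $\varphi_i$ be concave on a neighborhood of $Q$, and suppose that all its supergradients on $Q$ are positive outside coordinate $i$. Put $\tau=\max_{\by\in Q}\min_{i\in B}\varphi_i(\by)$.

Then there are a nonempty $S\subseteq B$, a point $\bc\in Q$, and a vector $\bd\in\rr^S$ with $\bd>\zero$, such that for every $\by\in Q$,
\[
i\in\operatorname*{arg\,max}_{j\in S}\frac{y_j-c_j}{d_j}\qquad\Longrightarrow\qquad\varphi_i(\by)\le\tau.
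\]
\end{lemma}

\begin{proof}
Let $\bc$ attain $\tau$. The optimality conditions for concave maximization give a nonempty set $S$ of agents with $\varphi_i(\bc)=\tau$, weights $\lambda_i>0$, and supergradients $\bg^i$ of $\varphi_i$ at $\bc$, such that $\br=\sum_{i\in S}\lambda_i\bg^i$ satisfies $\br\cdot(\by-\bc)\le0$ on $Q$. Since $Q$ is a box,
\begin{equation}\label{eq:normal}
r_j(y_j-c_j)\le0\qquad\text{for all }\by\in Q\text{ and }j\in A.
\end{equation}
For $j\notin S$ we have $r_j>0$, and so $y_j\le c_j$.

Define an $S\times S$ matrix by $M_{ij}=\lambda_ig^i_j$ for $i\neq j$ and $M_{ii}=\lambda_ig^i_i-r_i$. Its off-diagonal entries are positive and its columns sum to zero. For small $\sigma>0$, the matrix $I+\sigma M$ is therefore positive and column-stochastic. Perron's theorem gives $\bd>\zero$ with $M\bd=\zero$.

Let $\by\in Q$, and let $t=\max_{j\in S}(y_j-c_j)/d_j$ be attained at $i$. Then
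\[
\lambda_i(\varphi_i(\by)-\tau)\le\lambda_i\bg^i\cdot(\by-\bc)\le\sum_{j\in S}M_{ij}(y_j-c_j)\le t\,(M\bd)_i=0.
\]
The second inequality drops the nonpositive terms with $j\notin S$ and uses \eqref{eq:normal} at $i$. The third uses $y_j-c_j\le td_j$, with equality at $j=i$.
\end{proof}

\section{Algorithm for Testing Core Membership}

This section proves Theorem \ref{thm:upper}, so the economy is concave. After one query at $\ba$ we may query $\bff$ directly. We maintain an \emph{active coalition} $A$, write $k=|A|$, and identify $[0,1]^A$ with the outcomes that vanish outside $A$. Supergradients are taken in $\rr^A$.

\subsection{Preprocessing: Passing to a Grid}

Let $m=\lceil9/\eps\rceil$, $\eta=1/m$ and $\delta=\eta^2$. Divide $[2\eta,1-2\eta]$ into intervals of length $\delta$, and let $\Gamma$ be the set of their midpoints. The box $Q=[2\eta,1-2\eta]^A$ is then divided into \emph{cells} of side $\delta$, with centers $\Gamma^A$. Staying away from the boundary of the cube is what removes the condition number.

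\begin{claim}\label{clm:gradient}
Let $i\in A$, and let $\bg$ be a supergradient of $f_i$ at $\bx\in[\eta,1-\eta]^A$. Then $g_j>0$ for $j\neq i$, and $\|\bg\|_1\le1/\eta$. Hence $f_i$ changes by at most $\eta$ between points of $[\eta,1-\eta]^A$ at $\ell_\infty$-distance at most $\delta$.
\end{claim}

\begin{proof}
For $j\ne i$ we have $0<f_i(\bx+\eta\be_j)-f_i(\bx)\le\eta g_j$. Since utilities lie in $[0,1]$, we also have $-1\le f_i(\bx-\eta\operatorname{sign}(\bg))-f_i(\bx)\le-\eta\|\bg\|_1$.
\end{proof}

A \emph{grid deviation} is a nonzero $\bx\in(\Gamma\cup\{0\})^N$ with $f_i(\bx)>4\eta$ for all $i\in\supp(\bx)$.

\begin{claim}\label{clm:grid}
If $C$ has an $\eps$-deviation, then there is a grid deviation with support $C$.
\end{claim}

\begin{proof}
Let $\bx$ be the $\eps$-deviation. Put $\bx'=(1-5\eta)\bx+5\eta\by$, where $\by$ vanishes outside $C$. For $j\in C$, as $y_j$ ranges over $[2/5,3/5]$, the coordinate $x'_j$ sweeps an interval of length $\eta$ inside $[2\eta,1-2\eta]$. So we can choose $y_j$ with $x'_j\in\Gamma$. Concavity gives $u_i(\bx')\ge u_i(\bx)-5\eta$, and hence $f_i(\bx')>\eps-5\eta\ge4\eta$ for $i\in C$.
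\end{proof}

\subsection{Main Loop: Shrinking $A$}

Initially $A=N$. The invariant is that every grid deviation is supported in $A$.

A \emph{labeling} is a map $\pi:\Gamma^A\to A$. It is \emph{valid} if $f_{\pi(\bz)}(\bz)\le4\eta$ for every $\bz\in\Gamma^A$. A discrete version of the staircase from the previous section turns a valid labeling into an agent who can be discarded.

\begin{lemma}\label{lem:discard}
Given a valid labeling $\pi$, one can find, without queries, an agent $i\in A$ such that $x_i=0$ for every grid deviation $\bx$ supported in $A$.
\end{lemma}

\begin{proof}
Start at the largest point $\bz$ of $\Gamma^A$, and let $i=\pi(\bz)$. If $z_i=\min\Gamma$, output $i$. Otherwise lower $z_i$ by $\delta$ and repeat.

Let $\bx$ be a grid deviation supported in $A$. Initially $\bz\ge\bx$. Whenever $\bz\ge\bx$ and $i=\pi(\bz)$, we have $x_i<z_i$, since equality would give $f_i(\bz)\ge f_i(\bx)>4\eta$. Thus each move preserves $\bz\ge\bx$. At the end $x_i<\min\Gamma$, so $x_i=0$.
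\end{proof}

The derivative-free algorithm spends its remaining queries in the following subroutine.

\begin{lemma}\label{lem:round}
With $O(k\log(k/\eps))$ value queries, one can either establish that $A$ has a deviation or construct a valid labeling.
\end{lemma}

In the second case no grid deviation has support exactly $A$, so $A$ has no $\eps$-deviation by Claim \ref{clm:grid}. This is the single-coalition test mentioned in the introduction. We prove the lemma in the next two subsections.

\subsection{Choosing a Balanced Query}

A \emph{line labeling} sends $\bz$ to the smallest index maximizing $(z_j-c_j)/d_j$ over $j\in S$, for some fixed nonempty $S\subseteq A$, $\bc$ and $\bd>\zero$.

\begin{claim}\label{clm:count}
There are $2^{O(k\log(k/\eps))}$ line labelings. If $A$ has no deviation, then some line labeling $\pi$ satisfies $f_{\pi(\bz)}(\bz)\le0$ for all $\bz\in\Gamma^A$.
\end{claim}

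\begin{proof}
For fixed $S$, the labeling is determined by the pairwise comparisons among the numbers $(z-c_j)/d_j$ with $z\in\Gamma$ and $j\in S$. These are the signs of at most $R=k^2m^4$ linear forms in the at most $2k$ variables $1/d_j$ and $c_j/d_j$. The standard bound on the faces of a hyperplane arrangement allows at most $\sum_{j\le2k}2^j\binom Rj\le(2R+1)^{2k}$ sign patterns. There are fewer than $2^k$ choices of $S$.

The second statement is Lemma \ref{lem:line} with $B=A$ and $\varphi_i=f_i$, which applies by Claim \ref{clm:gradient}.
\end{proof}

We maintain a set $Y\subseteq\Gamma^A$ of unlabeled centers and a set $\mathcal L$ of surviving line labelings. Initially $Y=\Gamma^A$ and $\mathcal L$ contains every line labeling. Suppose that both sets are nonempty. A query will be described by a point $\by\in Q$ and a direction $\bv>\zero$ with $\sum_jv_j=1$.

For $\bx\in Q$, put
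\[
t(\bx)=\max_{j\in A}\frac{x_j-y_j}{v_j},
\]
and let $w(\bx)$ be the smallest maximizing index. Then
\begin{equation}\label{eq:touch}
\bx\le\by+t(\bx)\bv,\quad\text{with equality in coordinate }w(\bx).
\end{equation}
Define the disjoint pyramids
\[
P_i^+=\{\bx\in Q:w(\bx)=i,\ t(\bx)>0\},\qquad
P_i^-=\{\bx\in Q:w(\bx)=i,\ t(\bx)<0\}.
\]
Let $\bX$ be uniform on the union of the cells with centers in $Y$, and let $\mu_i^\pm=\Pr[\bX\in P_i^\pm]$. Ties and the event $t(\bX)=0$ have probability zero. So these $2k$ numbers sum to $1$, and by dominated convergence they are continuous in $(\by,\bv)$.

Next, choose $\pi\in\mathcal L$ uniformly. Independently, choose $\bz\in\Gamma^A$ with probability proportional to $(\delta-\|\bz-\by\|_\infty)_+$. Some center is within $\delta/2$ of $\by$, so this is well defined. Let $p_i=\Pr[\pi(\bz)=i]$, which is continuous in $\by$. Informally, $p_i$ is the fraction of surviving lines that expect agent $i$ to be dissatisfied at $\by$.

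The key fact is that both pyramids of agent $i$ can be given mass about $p_i/2$, for all $i$ at once.

\begin{lemma}\label{lem:balance}
There is a rational pair $(\by,\bv)$ such that
\begin{equation}\label{eq:balance}
\sum_{i\in A}\Bigl(\frac{p_i}2-\min\{\mu_i^+,\mu_i^-\}\Bigr)_+<\frac18.
\end{equation}
\end{lemma}

\begin{proof}
Let $\rho=\delta/(16k^2)$ and $\Delta=\{\bv:\bv\ge\rho\one,\ \sum_jv_j=1\}$. On $Q\times\Delta$, consider the continuous vector field
\[
\Phi(\by,\bv)=\bigl((\mu_i^+-p_i/2)_{i\in A},\ (p_i/2-\mu_i^-)_{i\in A}\bigr).
\]
Apply Brouwer's theorem to the map that adds $\Phi$ and then takes the nearest point of $Q\times\Delta$. A fixed point $(\by,\bv)$ maximizes the linear function $\langle\Phi(\by,\bv),\cdot\rangle$ over $Q\times\Delta$.

If $\mu_i^+>p_i/2$, then $y_i=1-2\eta$. But then $P_i^+$ is empty, a contradiction. So $\mu_i^+\le p_i/2$ for all $i$, and $\Pr[t(\bX)>0]\le1/2$. If $\mu_i^+<p_i/2$, then $y_i=2\eta$, and $t(\bX)>0$ almost surely, again a contradiction. Therefore $\mu_i^+=p_i/2$ for every $i$. It follows that the numbers $\mu_i^--p_i/2$ sum to zero.

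Suppose that $\mu_i^->p_i/2$. Some other index then satisfies the reverse strict inequality, so maximality forces $v_i=\rho$. For $\bx\in P_i^-$, summing the coordinates of \eqref{eq:touch} gives $|t(\bx)|\le k$, and hence $x_i\in[y_i-k\rho,y_i]$. The density of $X_i$ is at most $1/\delta$, so $\mu_i^-\le k\rho/\delta$. Consequently
\[
\sum_i(p_i/2-\mu_i^-)_+=\sum_i(\mu_i^--p_i/2)_+\le\frac{k^2\rho}{\delta}=\frac1{16}.
\]
This proves \eqref{eq:balance} at the fixed point. By continuity it also holds at nearby rational pairs.
\end{proof}

At a rational pair, the quantities in \eqref{eq:balance} can be computed exactly from $Y$ and $\mathcal L$. A suitable pair can thus be found by enumeration, without queries.

\subsection{Using the Answers}

Choose $(\by,\bv)$ as in Lemma \ref{lem:balance}, and query $\by$ and $\by'=\by+\delta\bv$. Both lie in $[\eta,1-\eta]^A$. Put $U=\{i\in A:f_i(\by)\le2\eta\}$, and for $i\in U$ let
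\[
P_i=\begin{cases}P_i^-&\text{if }f_i(\by')\ge f_i(\by),\\ P_i^+&\text{otherwise.}\end{cases}
\]

\begin{lemma}\label{lem:cut}
If $i\in U$ and $\bx\in P_i$, then $f_i(\bx)\le3\eta$.
\end{lemma}

\begin{proof}
By \eqref{eq:touch} and Claim \ref{clm:gradient}, every supergradient $\bg$ of $f_i$ at $\by$ or $\by'$ satisfies $\bg\cdot(\bx-\by)\le t(\bx)\,\bg\cdot\bv$.

If $f_i(\by')\ge f_i(\by)$, take $\bg$ at $\by$. Then $\bg\cdot\bv\ge0$ and $t(\bx)<0$, so $f_i(\bx)\le f_i(\by)\le2\eta$.

Otherwise take $\bg$ at $\by'$. Then $\bg\cdot\bv<0$ and $t(\bx)>0$, so
\[
f_i(\bx)\le f_i(\by')+\bg\cdot(\bx-\by)-\delta\,\bg\cdot\bv\le2\eta+\delta\|\bg\|_1\le3\eta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:round}]
After each pair of queries, make two updates.
\begin{enumerate}
\item[(a)] If the cell of $\bz\in Y$ meets $P_i$ for some $i\in U$, label $\bz$ with such an $i$ and remove it from $Y$. By Lemma \ref{lem:cut} and Claim \ref{clm:gradient}, $f_i(\bz)\le4\eta$.
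\item[(b)] Remove $\pi$ from $\mathcal L$ if $\pi(\bz)\notin U$ for some $\bz\in\Gamma^A$ with $\|\bz-\by\|_\infty<\delta$. By Claim \ref{clm:gradient}, $f_{\pi(\bz)}(\bz)>\eta$ for this $\bz$.
\end{enumerate}
If $\sum_{i\in U}p_i\ge1/2$, then \eqref{eq:balance} gives $\Pr[\bX\in\bigcup_{i\in U}P_i]>1/4-1/8$. So (a) removes at least an eighth of $Y$. If $\sum_{i\in U}p_i<1/2$, then (b) removes at least half of $\mathcal L$.

We have $|\Gamma^A|\le m^{2k}$, and Claim \ref{clm:count} bounds $|\mathcal L|$. Hence one of the two sets is empty after $O(k\log(k/\eps))$ repetitions. If $Y$ is empty, the labels assigned in (a) form a valid labeling. If $\mathcal L$ is empty, then $A$ has a deviation by Claim \ref{clm:count}.
\end{proof}

\subsection{Algorithm Pseudocode}

\begin{center}
\fbox{\begin{minipage}{0.9\linewidth}
\begin{enumerate}
\item Query $\bu(\ba)$ and set $A\gets N$.
\item While $A\neq\emptyset$:
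\begin{enumerate}
\item Set $Y\gets\Gamma^A$, and let $\mathcal L$ be the set of all line labelings.
\item While $Y$ and $\mathcal L$ are nonempty, find $(\by,\bv)$ satisfying \eqref{eq:balance}, query $\by$ and $\by+\delta\bv$, and update both sets.
\item If $\mathcal L=\emptyset$, \textbf{reject}. Otherwise remove from $A$ the agent given by Lemma \ref{lem:discard}.
\end{enumerate}
\item \textbf{Accept}.
\end{enumerate}
\end{minipage}}
\end{center}

If the algorithm rejects, then a deviation exists. If it accepts, the invariant shows that there is no grid deviation, and so there is no $\eps$-deviation by Claim \ref{clm:grid}. There are at most $n$ rounds, each with $O(n\log(n/\eps))$ queries. This proves the first part of Theorem \ref{thm:upper}.

\subsection{Adapting the Algorithm for Polynomial Time}

With first-order queries, a round can be implemented by a cutting plane method. We use the following result.

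\begin{theorem}[Vaidya \cite{Vaidya}]
Given a separation oracle for a convex set $K\subseteq[0,1]^k$ and $0<r\le1/2$, there is a deterministic method that uses $O(k\log(k/r))$ oracle calls and $\poly(k,\log(1/r))$ arithmetic operations, and ends in one of two ways. Either it finds a point of $K$, or the intersection of the cube with the returned halfspaces contains no ball of radius $r$.
\end{theorem}

Apply this to $K=\{\bx\in Q:f_i(\bx)>0\text{ for all }i\in A\}$ with $r=\delta/2$. A point outside $Q$ is separated by a facet of $Q$. If $\by\in Q$ has $f_i(\by)\le0$ with supergradient $\bg$, return the halfspace $\bg\cdot(\bx-\by)\ge0$, and record for agent $i$ the affine function $f_i(\by)+\bg\cdot(\bx-\by)$. If a point of $K$ is found, it is a deviation and we reject.

Otherwise each cell contains a point at which some recorded function is negative. By Claim \ref{clm:gradient}, that function is at most $\eta$ on the whole cell. Let $B$ be the set of agents with a recorded function, and let $\varphi_i$ be the minimum of the functions recorded for $i$. Then $\varphi_i\ge f_i$ and $\max_Q\min_{i\in B}\varphi_i\le\eta$.

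Supergradients of $\varphi_i$ are convex combinations of recorded ones, so Lemma \ref{lem:line} applies. Its data $\bc$, $\lambda_i$ and $\bg^i$ come from primal and dual solutions of the linear program $\max_Q\min_{i\in B}\varphi_i$. The vector $\bd$ then comes from a linear system.

Let $z_0=\min\Gamma$, and discard an agent $i\in S$ maximizing $(z_0-c_i)/d_i$. To check the invariant, let $\bx$ be a grid deviation supported in $A$, and put $x'_j=\max\{x_j,z_0\}$ for $j\in A$. Every maximizer $j\in S$ of $(x'_j-c_j)/d_j$ has $f_j(\bx')\le\eta$. This forces $x_j=0$, since otherwise $f_j(\bx')\ge f_j(\bx)>4\eta$. For such a $j$,
\[
\frac{x'_j-c_j}{d_j}=\frac{z_0-c_j}{d_j}\le\frac{z_0-c_i}{d_i}\le\frac{x'_i-c_i}{d_i}.
\]
So $i$ is a maximizer too, and $x_i=0$. This completes the proof of Theorem \ref{thm:upper}. \qed

\section{Lower Bounds for Testing Core Membership}

To prove Theorem \ref{thm:lower}, we place $\Theta(n)$ independent networks on the same $\Theta(n)$ agents. Each network hides one bit at the end of a long path. Core membership depends on all the bits, but each query sees only one network. Set
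\[
h=\lfloor n/4\rfloor-1,\qquad k=2h+2,\qquad s=n-k-1,\qquad\beta=\frac1{4k},\qquad\gamma=\frac1{96k^2s}.
\]
Since $k\le n/2$, we have $k^2s\le n^3/8$, and so $\gamma\ge1/(12n^3)$.

\subsection{Networks with a Hidden Path}

Let $W$ be a set of $k$ \emph{workers}, including two fixed workers $p_0$ and $q$. A \emph{network} consists of distinct workers $p_1,\dots,p_h\in W\setminus\{p_0,q\}$ and a \emph{flag}, either open or closed. Let $E=W\setminus\{p_0,\dots,p_h\}$. There is an arc from every member of $E$ to every worker, itself included. There are also the path arcs $p_{j-1}\to p_j$ and, if the network is closed, the arc $p_h\to q$. For $i\in W$ and $\bx\in\rr^W$, define
\[
\psi_i(\bx)=\min_{j\to i}x_j-x_i+\gamma-\begin{cases}k\gamma&\text{if }i=p_0,\\0&\text{otherwise.}\end{cases}
\]
For every network, $\psi_i$ is strictly larger than
\[
\Psi_i(\bx):=\min_{j\in W}x_j-x_i-k\gamma.
\]

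\begin{claim}\label{clm:network}
If the network is closed, then at every $\bx$ some worker has $\psi_i(\bx)\le0$. If it is open, and $\bx$ equals a constant $\theta$ on the path and $\theta+k\gamma$ on $E$, then $\psi_i(\bx)=\gamma$ for every $i$.
\end{claim}

\begin{proof}
In a closed network, the sum of $\psi_i$ over the cycle $q,p_0,\dots,p_h$ is at most $(h+2)\gamma-k\gamma\le0$. In an open network, the members of $E\cup\{p_0\}$ have in-neighbors only in $E$, and every other worker has an in-neighbor on the path. Substitution gives the second statement.
\end{proof}

\subsection{The Economy}

Take $s$ networks on $W$, with functions $\psi^1,\dots,\psi^s$. The agents are the workers, with actions $\bx$, and $s+1$ \emph{gates}, with actions $\bz=(z_0,\dots,z_s)$. For $1\le\ell\le s$, put
\[
\theta_\ell=\frac12-\frac{\ell}{4s},\qquad b_\ell=z_{\ell-1}+\beta\theta_\ell,\qquad\bar b=\min_{\ell\ne\ell'}\frac{b_\ell+b_{\ell'}}2.
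\]
For a worker $i$, define
\[
H_i=\min\Bigl\{\Psi_i(\bx)+\bar b,\ \min_\ell\bigl(\psi_i^\ell(\bx)+b_\ell\bigr)\Bigr\},\qquad F_i=\min\{1-x_i,\ z_s,\ H_i-\beta x_i\}.
\]
For gate $0$ let $F=0$, and for gate $\ell\ge1$ let $F=\min\{1-z_\ell,\ \min_{j\in W}x_j-\theta_\ell\}$. At an outcome $\by=(\bx,\bz)$, each agent $i\in N$ has utility
\[
u_i(\by)=\frac14\Bigl(2+F_i(\by)-\frac{\gamma}{8n}\sum_{j\in N}(1-y_j)\Bigr).
\]
Each $F_i$ is a minimum of affine functions, is nondecreasing in the other agents' actions, and takes values in $[-3/2,1]$. So this is a concave public goods economy, with the last term making the externalities strict.

We test $\ba=\one$. Every $F_i$ vanishes there, and hence
\begin{equation}\label{eq:sandwich}
F_i-\gamma/8\le4f_i\le F_i.
\end{equation}

\begin{lemma}\label{lem:economy}
If all networks are closed, then $\ba$ is in the core. If some network is open, then there is an $\eps$-deviation.
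\end{lemma}

\begin{proof}
Suppose that all networks are closed and that $(\bx,\bz)$ is a deviation for $C$. By \eqref{eq:sandwich}, $F_i>0$ for all $i\in C$, so gate $0$ is not in $C$. If $C$ contains no gate, then $z_s=0$ and every worker has $F_i\le0$, which is impossible.

So let $\ell\ge1$ be the first gate in $C$. Then $z_{\ell-1}=0$ and $\min_jx_j>\theta_\ell>0$, and in particular $W\subseteq C$. By Claim \ref{clm:network}, some worker has $\psi_i^\ell(\bx)\le0$. That worker has $F_i\le\beta(\theta_\ell-x_i)<0$, a contradiction.

Now suppose that network $\ell$ is open. Let $C$ consist of the workers and the gates $\ell,\dots,s$. Give these gates action $1/2$ and the other gates action $0$. Give the workers on the path of network $\ell$ action $\theta_\ell+\gamma$, and the other workers action $\theta_\ell+(k+1)\gamma$.

Then $b_\ell=\beta\theta_\ell$, and every other $b_{\ell'}$ is larger by at least $\beta/(4s)$. Hence $\bar b\ge b_\ell+\beta/(8s)=b_\ell+3k\gamma$, and $b_{\ell'}\ge\bar b$ for $\ell'\ne\ell$. Since $\psi_i^{\ell'}(\bx)>\Psi_i(\bx)\ge-2k\gamma$ and $\psi_i^\ell(\bx)=\gamma$, we get $H_i=\beta\theta_\ell+\gamma$. Therefore
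\[
H_i-\beta x_i\ge\gamma-\beta(k+1)\gamma\ge\gamma/2.
\]
The other two terms in a worker's $F_i$ are at least $1/4$, and each gate in $C$ has $F\ge\gamma$. By \eqref{eq:sandwich}, every member of $C$ gains at least $3\gamma/32\ge1/(128n^3)>\eps$.
\end{proof}

\subsection{What a Query Reveals}

\emph{Charge} a query $(\bx,\bz)$ to the smallest $\ell$ that minimizes $b_\ell$. For $\ell'\neq\ell$ we have $b_{\ell'}\ge\bar b$, and so $\psi_i^{\ell'}+b_{\ell'}>\Psi_i+\bar b$. Thus the other networks do not affect $\bu$ near the query.

Order the workers by increasing $x_j$, breaking ties by index. To compute $\bu$, and an active affine piece of each $u_i$, it suffices to know each worker's earliest in-neighbor in network $\ell$. The oracle selects such pieces by a fixed rule and returns their gradients, which are supergradients.

We analyze a process that discloses at least this much. Call a worker \emph{known} in network $\ell$ once it has been disclosed whether it lies in $E$ or on the path. Initially $p_0$ and $q$ are known. A query charged to $\ell$ triggers two steps.
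\begin{enumerate}
\item[(i)] Scan the workers in the above order, stopping at the first member of $E$. Disclose the status of each unknown worker encountered, and call such a worker a \emph{guess}.
\item[(ii)] For every path worker known at the end of step (i), disclose its successor, which becomes known. If the worker is $p_h$, disclose this fact and the flag instead.
\end{enumerate}
The first member of $E$ has an arc to everybody, and all arcs leaving earlier workers have been disclosed. So the disclosures determine the answer to the query.

\subsection{Proof of Theorem \ref{thm:lower}}

\paragraph{Deterministic algorithms.}
An adversary constructs each network as it is queried. It places every guess in $E$, and in step (ii) it extends the known initial segment of the path by one unknown worker. Each query adds at most one worker to $E$ and one to the path, so this is consistent for $h$ queries to that network. The flag is not disclosed during those queries. A network that receives more than $h$ queries is completed as a closed network.

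If the algorithm stops after fewer than $s(h+1)$ queries, then some flag is undisclosed. Complete all the paths and close all the other networks. Both values of the remaining flag agree with the answers, and by Lemma \ref{lem:economy} they require different outputs. Hence $s(h+1)=\Omega(n^2)$ queries are necessary.

\paragraph{Randomized algorithms.}
Choose the $s$ paths independently and uniformly, and close all networks. Let $t=\lfloor\sqrt{h/48}\rfloor$, fix $\ell$, and consider the first $t$ queries charged to $\ell$.

At most $t\le h/2$ guesses in these queries land in $E$. So at least $h/2$ of the at most $2h$ unknown workers are always in $E$. Conditional on the algorithm's coins, the other networks and all disclosures so far, the unknown workers are exchangeable. Each guess therefore lies in $E$ with conditional probability at least $1/4$, and the expected number of guesses is at most $4t$.

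Similarly, each guess is among the last $t$ workers of the path with conditional probability at most $2t/h$. The probability that some guess is among them is thus at most $8t^2/h\le1/6$. If none is, the flag stays hidden during these queries: whenever step (ii) begins, every known path worker is at most $t-1$ steps beyond $p_0$ or a guess.

Compare this run with the run, using the same paths and coins, in which network $\ell$ is opened. The runs agree until flag $\ell$ is disclosed, and by Lemma \ref{lem:economy} their acceptance probabilities differ by at least $1/3$. So the all-closed run discloses flag $\ell$ with probability at least $1/3$. With probability at least $1/6$, it therefore charges more than $t$ queries to $\ell$. Summing over $\ell$, the expected number of queries is at least $s(t+1)/6=\Omega(n^{3/2})$. \qed

\section{Conclusion}

Theorems \ref{thm:upper} and \ref{thm:lower} determine the deterministic query complexity of $\eps$-core testing up to a factor $O(\log(n/\eps))$ whenever $\eps\le1/(200n^3)$. We have not determined the exact dependence on $\eps$, and the randomized complexity is only shown to lie between $\Omega(n^{3/2})$ and $O(n^2\log(n/\eps))$. We also do not know whether $\Oish(n^2)$ value queries and polynomial running time can be achieved together without derivatives.

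\end{document}
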